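\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{microtype,booktabs,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bfseries\boldmath #1}\enspace\ignorespaces}
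\title{Perfect state transfer on series--parallel graphs\\ of polynomial order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct unweighted graphs that admit adjacency perfect state transfer over distance at least $d$ and have order polynomial in $d$, solving a problem of Coutinho and Guo that goes back to Godsil. The graphs have treewidth two. This is the least possible, since transfer does not occur in trees with more than three vertices. A second, explicit construction gives planar graphs of order $O(d^{11/2})$ with transfer at every even distance $d$. In the other direction, transfer at distance $d$ requires $\Omega(d^3)$ independent cycles. We also show that the Laplacian model behaves differently: a planar graph with Laplacian perfect state transfer at distance $d$ has at least $2^{d/8-1}$ vertices.
\end{abstract}

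\section{Introduction}\label{sec:introduction}
A network of permanently coupled spins can carry a quantum state from one site to another without external control \cite{bose}. When all couplings are equal and of XX type, a single excitation evolves under the adjacency matrix $A$ of a graph $G$ \cite{christandl}. The graph admits \textbf{perfect state transfer} (PST) between distinct vertices $a,b$ if
\[
 \exp(-i\tau A)\ee_a=\gamma\ee_b
\]
for a time $\tau>0$ and a scalar $\gamma$ of modulus one, where $\ee_v$ denotes the characteristic vector of $v$. We call $\dist(a,b)$ the \textbf{transfer distance}. Replacing $A$ by the Laplacian matrix gives \textbf{Laplacian PST}, which describes Heisenberg couplings. Unless weights are mentioned, graphs are finite, simple, connected, and unweighted. A graph is \textbf{series--parallel} if it has no $K_4$ minor, or equivalently if its treewidth is at most two. Such graphs are planar.

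Godsil \cite[Section~8]{periodic} asked how many edges are needed for transfer distance $d$. Cartesian powers of the path $P_3$ achieve even distance $d$ with $3^{d/2}$ vertices \cite{christandl}, and Kay \cite{kay} lowered the base of this exponential. Coutinho \cite{size} proved that $\Omega(d^3)$ edges are necessary and asked whether the true growth is polynomial or exponential. Coutinho and Guo \cite[Section~2.2]{problems} list the construction of a polynomial family among the central open problems on quantum walks. Osborne and Houck \cite{osborne} recently obtained polynomial bounds for the weaker notion of peak state transfer, and they record the problem for PST as open.

A second line of work asks how close to a tree a graph with PST can be. Coutinho, Juliano, and Spier \cite{trees} excluded every tree with more than three vertices. Song \cite{song} characterized PST in unicyclic graphs, where the transfer distance is always two. If size is ignored, long transfer in treewidth two is easy to obtain. For even $d$, take two rooted trees with branching numbers $i(d+1-i)$, $1\leq i\leq d/2$, and identify corresponding leaves. The quotient of this graph is the weighted chain of \cite{christandl}, but its order is $\exp(\Theta(d\log d))$. Our main result shows that polynomial order and the least possible treewidth can be achieved together.

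\begin{theorem}\label{thm:sp}
For every positive integer $d$, there is a bipartite series--parallel graph with $O(d^{85})$ vertices and edges that admits perfect state transfer between two vertices at distance at least $d$.
\end{theorem}

We have not tried to optimize this exponent. If only planarity is required, a different construction gives a much smaller one.

\begin{theorem}\label{thm:planar}
For every even positive integer $d$, there is a bipartite planar graph with $O(d^{11/2})$ vertices and edges that admits perfect state transfer between two vertices at distance exactly $d$.
\end{theorem}

The next theorem gives two limits on such constructions. Part~(i) extends Coutinho's cubic bound from edges to independent cycles, so attaching trees cannot make up for a shortage of cycles. Part~(ii) shows that Theorems~\ref{thm:sp} and~\ref{thm:planar} have no Laplacian analogues.

\begin{theorem}\label{thm:lower}
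Let $a,b$ be vertices at distance $d$ in a graph $G$. Then:
\begin{enumerate}
\item If $G$ admits perfect state transfer between $a,b$ and $d\geq9$, then
\[
 |E(G)|-|V(G)|+1\geq\frac{d(d-9)^2}{120}.
\]
\item If $G$ admits Laplacian perfect state transfer between $a,b$ and has an orientation with all outdegrees at most $k$, then
\[
 |V(G)|\geq 2^{d/(2k+2)-1}.
\]
One may take $k=2$ for series--parallel graphs and $k=3$ for planar graphs.
\end{enumerate}
\end{theorem}

Osborne and Houck \cite{osborne} proved an exponential bound for Laplacian PST when the distance partition is almost equitable, and a factorial bound for Laplacian peak transfer in trees. Part~(ii) assumes only sparsity. Table~\ref{tab:summary} collects the bounds.

\begin{table}[htbp]
\centering
\caption{The least order of a graph with transfer distance at least $d$, for large $d$.}
\label{tab:summary}
\small
\begin{tabular}{@{}lll@{}}
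\toprule
Class & Adjacency model & Laplacian model\\
\midrule
Trees & impossible \cite{trees} & impossible \cite{liu}\\
Series--parallel graphs & $\Omega(d^3)$ and $O(d^{85})$ & at least $2^{d/6-1}$\\
Planar graphs & $\Omega(d^3)$ and $O(d^{11/2})$ & at least $2^{d/8-1}$\\
\bottomrule
\end{tabular}
\end{table}

The proof of Theorem~\ref{thm:sp} solves an inverse problem for resolvents. Prescribed resolvents are built from those of smaller trees in \cite{salez,song}, but a recursion of large depth can produce exponentially many vertices. We instead use polynomially many copies of a single weighted path, attached at varying positions. Its resolvent entries between distant positions generate an explicit lattice of polynomials (Lemma~\ref{lem:lattice}), and their linear relations are spanned by short integer vectors. An approximate solution can therefore be corrected to an exact one at polynomial cost (Proposition~\ref{prop:short}).

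Section~\ref{sec:tools} contains the general tools. Section~\ref{sec:lattice} studies the weighted path, and Section~\ref{sec:sp} proves Theorem~\ref{thm:sp}. Sections~\ref{sec:planar} and~\ref{sec:lower} prove Theorems~\ref{thm:planar} and~\ref{thm:lower}. Appendix~\ref{app:supports} answers the question on eigenvalue supports left open in \cite{song}.

\section{Spectral and arithmetic tools}\label{sec:tools}
\subsection{From integer matrices to graphs}
Let $M$ be a real symmetric matrix. The \textbf{eigenvalue support} of a vector $v$ consists of the eigenvalues of $M$ whose eigenspaces are not orthogonal to $v$. It is the set of poles of $v^T(xI-M)^{-1}v$. For distinct indices $a,b$, put $w_\pm=(\ee_a\pm\ee_b)/\sqrt2$.

We call $M$ \textbf{dominant} if its entries are nonnegative integers and $M_{ii}\geq\sum_{j\ne i}M_{ij}$ for every $i$. Let $\Gamma(M)$ be the graph on the indices in which $i\ne j$ are adjacent when $M_{ij}\ne0$. A dominant matrix also determines a bipartite graph $G(M)$, one of whose classes is the index set. For each pair of distinct indices $i,j$, add $M_{ij}$ vertices adjacent to exactly $i$ and $j$. Then attach $M_{ii}-\sum_{j\ne i}M_{ij}$ leaves to each index $i$.

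\begin{lemma}\label{lem:graph}
Let $M$ be dominant, suppose $\Gamma(M)$ is connected, and let $a,b$ be distinct indices. Then:
\begin{enumerate}
\item The graph $G(M)$ is connected and has $\tr M$ edges. The distance between $a,b$ in $G(M)$ is twice their distance in $\Gamma(M)$. If $\Gamma(M)$ is planar or series--parallel, then so is $G(M)$.
\item Let $\kappa>0$. Suppose the supports of $w_+$ and $w_-$ for $M$ lie in $\{\kappa^2k^2:k\text{ even}\}$ and $\{\kappa^2k^2:k\text{ odd}\}$, respectively. Then $G(M)$ admits PST between $a,b$ at time $\pi/\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
The index $i$ has degree $M_{ii}$ in $G(M)$. Moreover, $G(M)$ arises from $\Gamma(M)$ by duplicating edges, subdividing every edge once, and adding leaves. These operations preserve planarity and create no $K_4$ minor. This proves (i).

Let $A$ be the adjacency matrix of $G(M)$. Then $A^2$ is block diagonal, and its block on the index set is $M$. Hence every eigenvalue of $A$ in the support of $w_+$ is an even multiple of $\kappa$, and every one in the support of $w_-$ is an odd multiple. Thus $\exp(-i\pi A/\kappa)$ fixes $w_+$ and negates $w_-$, so it sends $\ee_a$ to $\ee_b$.
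\end{proof}

\subsection{Squares and rounding}
Let $\Omega_m$ be the $m\times m$ matrix with diagonal entries $2m+1$ and all other entries $1$. Its entries sum to $3m^2$.

\begin{lemma}\label{lem:squares}
\begin{enumerate}
\item If $h$ is a positive integer and $\Delta$ is a symmetric integer matrix with $|\Delta_{ij}|\leq h$, then $h\Omega_m+\Delta$ is dominant.
\item A dominant $m\times m$ matrix $X$ is a sum of at most $4m^2$ matrices $\xi\xi^T$, where each $\xi$ is a nonnegative integer vector with one or two nonzero entries and $\xi_i^2\leq X_{ii}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the off-diagonal entries lie in $[0,2h]$ and the diagonal entries are at least $2mh$. For (ii), write
\[
 X=\sum_{i<j}X_{ij}(\ee_i+\ee_j)(\ee_i+\ee_j)^T
   +\sum_i\Bigl(X_{ii}-\sum_{j\ne i}X_{ij}\Bigr)\ee_i\ee_i^T
\]
and apply Lagrange's four-square theorem to each coefficient.
\end{proof}

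The next lemma is the usual rounding argument for lattices; compare \cite{babai}.

\begin{lemma}\label{lem:rounding}
Let $f_1,\ldots,f_m$ be real polynomials whose space of linear relations is spanned over $\R$ by integer vectors with entries in $[-H,H]$. Suppose $f$ is an integer combination of the $f_i$, and also a real combination with coefficients in $[-B,B]$. Then $f$ is an integer combination with coefficients of absolute value at most $B+mH$.
\end{lemma}
\begin{proof}
Let $u$ and $v$ be the given integer and real coefficient vectors. Then $v-u=\sum_j t_j\rho_j$ for at most $m$ of the spanning relations $\rho_j$. The vector $u+\sum_j\lfloor t_j\rfloor\rho_j$ has the required properties.
\end{proof}

\subsection{Polynomial estimates}
Fix $J>0$, and put $\|f\|=\max_{|x|\leq2J}|f(x)|$ for a real polynomial $f$. For polynomials, $f=g+O(\eta)$ means $\|f-g\|=O(\eta)$. Define the rescaled Chebyshev polynomials by
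\[
 U_k(2J\cos\theta)=\frac{\sin(k+1)\theta}{\sin\theta},\qquad
 V_k(2J\cos\theta)=2\cos k\theta.
\]
Then $J^kU_k$ is the characteristic polynomial of $J$ times the adjacency matrix of the path $P_k$, and $\|U_k\|=k+1$. With $U_{-1}=0$, we have
\begin{equation}\label{eq:cheb}
 U_{s+t}=U_sU_t-U_{s-1}U_{t-1},\qquad
 U_{m+k}=V_kU_m-U_{m-k}\quad(1\leq k\leq m).
\end{equation}
The $U_k$, $k\geq0$, are orthonormal for the semicircle probability measure on $[-2J,2J]$. Consequently, every coefficient of $f$ in this basis has absolute value at most $\|f\|$.

\begin{lemma}\label{lem:basis}
Let $g_0,\ldots,g_m$ have degree at most $m$ and satisfy $\|g_k-U_k\|\leq1/(2m+2)$. Then every polynomial $f$ of degree at most $m$ equals $\sum_kc_kg_k$ with $|c_k|\leq2\|f\|$.
\end{lemma}
\begin{proof}
The matrix expressing the $g_k$ in the basis $U_0,\ldots,U_m$ is $I+\Delta$ with $|\Delta_{jk}|\leq1/(2m+2)$. As an operator for the maximum norm, $\Delta$ has norm at most $1/2$, so $(I+\Delta)^{-1}$ has norm at most $2$.
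\end{proof}

\begin{lemma}\label{lem:roots}
Let $f$ be monic of degree $m$ with all roots in $[-2J,2J]$. Let $f^*$ be the monic polynomial obtained by moving each root by at most $\delta J$, where $\delta m^3\leq1$. Then $\|f^*-f\|\leq\delta m^3\|f\|$.
\end{lemma}
\begin{proof}
Move the roots one at a time. If $g$ is the current polynomial and $\rho\in[-2J,2J]$ is the root to be moved, then the mean value theorem and Markov's inequality give
\[
 \|g/(x-\rho)\|\leq\|g'\|\leq m^2\|g\|/(2J).
\]
The step therefore changes $g$ by at most $\delta m^2\|g\|/2$. The total change is at most $\bigl((1+\delta m^2/2)^m-1\bigr)\|f\|\leq\delta m^3\|f\|$.
\end{proof}

\section{The resolvent lattice of a weighted path}\label{sec:lattice}
It suffices to prove Theorem~\ref{thm:sp} for large $d$. Throughout this section and the next, $d$ is sufficiently large and all implied constants are absolute. Put $\ell=\lceil d/4\rceil$, and let $n$ be the least integer of the form $2^k-1$ with $n\geq72\ell$. Thus $n=O(d)$. Choose a prime $p$ with $n<p\leq2n$, and put
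\[
 J=p^{72}.
\]

Let $T$ be the symmetric tridiagonal matrix of order $n$ with $T_{ii}=2i$ and $T_{i,i+1}=J$. We regard it as a weighted path on $1,\ldots,n$. Over $\R$ it is close to a uniform path, whereas modulo $p$ it is diagonal with distinct entries. Define polynomials $Q$ and $N_{ij}=N_{ji}$ by
\[
 Q=\det(xI-T),\qquad \bigl((xI-T)^{-1}\bigr)_{ij}=N_{ij}/Q.
\]
Let $\phi_{r,s}$ be the characteristic polynomial of the principal submatrix on $r,\ldots,s$, with value $1$ for an empty range. Cramer's rule gives
\begin{equation}\label{eq:cofactor}
 N_{ij}=J^{j-i}\phi_{1,i-1}\,\phi_{j+1,n}\qquad(i\leq j).
\end{equation}

\begin{lemma}\label{lem:path}
We have $Q\equiv x^n\pmod2$, and
\[
 J^{-n}Q=U_n+O(n^4/J),\qquad
 J^{1-n}N_{ij}=U_{i-1}U_{n-j}+O(n^5/J)\quad(i\leq j).
\]
In particular, $\|Q\|=O(nJ^n)$ and $\|N_{ij}\|=O(n^2J^{n-1})$.
\end{lemma}
\begin{proof}
Modulo $2$, the matrix $T$ is the adjacency matrix of $P_n$. The characteristic polynomials $\chi_m$ of the paths satisfy $\chi_1=x$ and $\chi_{2m+1}=x\chi_m^2-2\chi_m\chi_{m-1}$. Since $n+1$ is a power of two, the congruence follows by induction.

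Let $\phi_{r,s}$ have degree $k$, and expand it multilinearly in the diagonal entries of $T$. A term involving $j$ of these entries has as its other factor $\pm J^{k-j}$ times a product of at most $j+1$ polynomials $U_m$ with $m\leq n$. Hence
\[
 \|J^{-k}\phi_{r,s}-U_k\|
 \leq(n+1)\Bigl(\bigl(1+2n(n+1)/J\bigr)^n-1\Bigr)=O(n^4/J).
\]
Now use \eqref{eq:cofactor}.
\end{proof}

For $h\geq0$, let $\cI_h$ be the set of pairs $(i,j)$ with $1\leq i$ and $i+h\leq j\leq n$. For $\alpha=(i,j)$, write $N_\alpha=N_{ij}$.

\begin{lemma}\label{lem:lattice}
For $0\leq h<n$, the integer combinations of the $N_\alpha$, $\alpha\in\cI_h$, are exactly the polynomials in $J^h\Z[x]$ of degree at most $n-1-h$.
\end{lemma}
\begin{proof}
By \eqref{eq:cofactor}, each $J^{-h}N_\alpha$ is an integer polynomial of degree at most $n-1-h$. The integer polynomials with this degree bound form a free abelian group of rank $n-h$. It therefore suffices to find, modulo each prime, $n-h$ linearly independent polynomials among the $J^{-h}N_\alpha$.

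For a prime other than $p$, take $\alpha=(1,j)$ with $h<j\leq n$. These polynomials have distinct degrees $n-j$, and their leading coefficients are powers of $J$. Modulo $p$, we have
\[
 J^{-h}N_{i,i+h}\equiv\prod_{1\leq k<i}(x-2k)\prod_{i+h<k\leq n}(x-2k)
 \qquad(1\leq i\leq n-h).
\]
The $i$th of these vanishes at $2k$ for all $k<i$ but not at $2i$, because $p>n$ is odd. They are therefore independent.
\end{proof}

Lemma~\ref{lem:lattice} does not bound the coefficients, which will become edge multiplicities. The following proposition supplies the bound, both for the $N_\alpha$ and for their products.

\begin{proposition}\label{prop:short}
\begin{enumerate}
\item Every $f\in\Z[x]$ of degree at most $n-1$ can be written as
\[
 f=\sum_{\alpha\in\cI_0}c_\alpha N_\alpha,\qquad
 c_\alpha\in\Z,\quad c_\alpha=O\bigl(J^{1-n}\|f\|+n^2J\bigr).
\]
\item Every $f\in J^{2\ell}\Z[x]$ of degree at most $n$ can be written as
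\[
 f=\sum_{\alpha,\beta\in\cI_\ell}c_{\alpha\beta}N_\alpha N_\beta,\qquad
 c_{\alpha\beta}\in\Z,\quad c_{\alpha\beta}=O\bigl(J^{2-2n}\|f\|+n^4J\bigr).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:rounding} with $H=J$. There are at most $n^2$ generators in (i) and at most $n^4$ in (ii). Integer representations exist by Lemma~\ref{lem:lattice}; in (ii) we use $2(n-1-\ell)\geq n$. Put $f_s=N_{1,n-s}$ for $0\leq s<n$, and $f_{-1}=0$. Then $f_s$ has degree $s$, and $(1,n-s)\in\cI_h$ exactly when $s\leq n-1-h$.

\step{Step 1: find small real representations.}
Lemma~\ref{lem:path} gives $J^{1-n}f_s=U_s+O(n^5/J)$. In (i), Lemma~\ref{lem:basis} therefore gives real coefficients of absolute value at most $2J^{1-n}\|f\|$.

For (ii) and $0\leq e\leq n$, put $s=\lfloor e/2\rfloor$ and $t=\lceil e/2\rceil$, so that $s,t\leq n-1-\ell$. By \eqref{eq:cheb},
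\[
 g_e:=J^{2-2n}(f_sf_t-f_{s-1}f_{t-1})=U_e+O(n^6/J).
\]
Each product occurs in at most two of the $g_e$. Lemma~\ref{lem:basis} gives real coefficients of absolute value at most $4J^{2-2n}\|f\|$.

\step{Step 2: determine the relations among the $N_\alpha$.}
Interpret $N_{ij}$ as zero when an index lies outside $\{1,\ldots,n\}$. For $i<j$, the definition of the inverse matrix gives
\begin{equation}\label{eq:three-term}
\begin{aligned}
 xN_{ij}&=JN_{i-1,j}+2iN_{ij}+JN_{i+1,j},\\
 xN_{ij}&=JN_{i,j-1}+2jN_{ij}+JN_{i,j+1}.
\end{aligned}
\end{equation}
Let $h\in\{0,\ell\}$. For $(i,j)\in\cI_{h+1}$, equating the two right sides gives an integer relation among the generators indexed by $\cI_h$, with coefficients in $[-J,J]$. It expresses $N_{i+1,j}$ through generators whose first index is at most $i$. Every pair in $\cI_h$ with first index at least two has this form $(i+1,j)$. Hence, modulo these relations, every generator reduces to a real combination of $f_0,\ldots,f_{n-1-h}$. The latter are linearly independent, so these relations span all relations. This completes (i).

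\step{Step 3: determine the relations among the products.}
Put $m=n-1-\ell$, and regard the generators in (ii) as ordered pairs. The relations of Step~2, applied in either factor, reduce every generator to a combination of the pairs $(f_s,f_t)$ with $0\leq s,t\leq m$.

For $s,t<m$, expand both sides of $(xf_s)f_t=f_s(xf_t)$ by the second line of \eqref{eq:three-term}. The resulting integer relation has coefficients in $[-J,J]$. It identifies $(f_{s+1},f_t)$ with $(f_s,f_{t+1})$ up to pairs of smaller total degree. By induction on the total degree, the space of coefficient vectors modulo all these relations is spanned by one pair of each total degree $0,\ldots,2m$. The corresponding products are linearly independent. Thus we have again found a spanning set of relations, and (ii) follows.
\end{proof}

\section{Transfer on series--parallel graphs}\label{sec:sp}
\subsection{Choosing the supported eigenvalues}
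Put $\kappa=2p$ and $\sigma=\kappa^2p^{76}=4p^6J$, and define
\[
 \Lambda_+=\{\kappa^2k^2-\sigma:k\text{ even}\},\qquad
 \Lambda_-=\{\kappa^2k^2-\sigma:k\text{ odd}\}.
\]
Both sets consist of multiples of $4p^2$. Their elements near $[-2J,2J]$ have $k=O(p^{38})$. Hence every point of this interval lies within
\begin{equation}\label{eq:mesh}
 O(p^{40})=O(n^{-32}J)
\end{equation}
of each of $\Lambda_+$ and $\Lambda_-$.

For a symmetric matrix $X$ of order $n$ and a symmetric matrix $Y$ indexed by $\cI_\ell$, write
\[
 X[N]=\sum_{i,j=1}^nX_{ij}N_{ij},\qquad
 Y[N,N]=\sum_{\alpha,\beta\in\cI_\ell}Y_{\alpha\beta}N_\alpha N_\beta.
\]
We start from the following matrices, all of whose entries are even integers:
\begin{equation}\label{eq:models}
 X_0=(J^2-1)\ee_1\ee_1^T+2p^{-6}J^2\,\Omega_n,\qquad
 Y_0=2p^{-24}J^4\,\Omega_{|\cI_\ell|}.
\end{equation}

\begin{proposition}\label{prop:data}
There are monic polynomials $\Psi_-,\Psi_+,R$, integers $c_a,c_z$, and symmetric integer matrices $X_a,X_z,Y$ such that:
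\begin{enumerate}
\item All roots of $\Psi_-$ lie in $\Lambda_-$, and all roots of $\Psi_+$ lie in $\Lambda_+$.
\item We have
\[
 \Psi_-=(x-c_a)Q-X_a[N],\qquad R=(x-c_z)Q-X_z[N],\qquad
 \Psi_+=\Psi_-R-2Y[N,N].
\]
\item We have $|c_a|,|c_z|\leq J$, and the entries of $X_a-X_0$ and $X_z-X_0$ are $O(n^{-25}J^2)$. The matrix $Y$ is dominant, with entries $O(n^{-22}J^4)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We round the roots of two approximate solutions and then absorb the errors using Proposition~\ref{prop:short}.

\step{Step 1: choose $\Psi_-$.}
Put $\Psi_0=xQ-X_0[N]$. This polynomial is monic, and $\Psi_0\equiv x^{n+1}\pmod2$ by Lemma~\ref{lem:path}. The same lemma and the identity $(x/J)U_n-U_{n-1}=U_{n+1}$ give
\begin{equation}\label{eq:near}
 J^{-n-1}\Psi_0=U_{n+1}+O(n^{-2}).
\end{equation}
Here the main error is the contribution $O(p^{-6}n^2\cdot n^2)$ of $\Omega_n$. At the points
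\[
 x_k=2J\cos\frac{(k+1/2)\pi}{n+2}\qquad(0\leq k\leq n+1),
\]
we have $(-1)^kU_{n+1}(x_k)\geq1$. Hence $\Psi_0$ has a root between any two consecutive $x_k$, which accounts for all its roots. Move each root to a nearest point of $\Lambda_-$, and call the resulting monic polynomial $\Psi_-$. By \eqref{eq:mesh} and Lemma~\ref{lem:roots},
\begin{equation}\label{eq:minus-error}
 \|\Psi_--\Psi_0\|=O(n^{-28}J^{n+1}).
\end{equation}
In particular, \eqref{eq:near} also holds for $\Psi_-$. Thus $\Psi_-$ has a root between any two consecutive $x_k$, and $|\Psi_-(x_k)|\geq J^{n+1}/2$.

\step{Step 2: choose $\Psi_+$.}
Put $F_0=Y_0[N,N]$. It has degree at most $2n-2$, and $\|F_0\|=O(n^{-16}J^{2n+2})$. Since $Y_0$ is positive definite and $N_{1n}=J^{n-1}$, the polynomial $F_0$ is positive on $\R$. Therefore $\Psi_-^2-2F_0$ is positive at every $x_k$ and negative at every root of $\Psi_-$. It is monic of degree $2n+2$, so all its roots lie in $[-2J,2J]$.

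Move each of these roots to a nearest point of $\Lambda_+$ to obtain $\Psi_+$. Part (i) now holds. By Lemma~\ref{lem:roots}, the error
\[
 E=\Psi_+-\Psi_-^2+2F_0
\]
satisfies $\deg E\leq2n+1$ and $\|E\|=O(n^{-27}J^{2n+2})$.

\step{Step 3: divide the error by $\Psi_-$.}
Write $E=q\Psi_-+r$ with $q,r\in\Z[x]$ of degree at most $n$. Put $\widetilde\Psi=J^{-n-1}\Psi_-$, and consider the polynomials
\[
 U_0,\ldots,U_n,\qquad\widetilde\Psi,\qquad
 V_k\widetilde\Psi-U_{n+1-k}\quad(1\leq k\leq n).
\]
By \eqref{eq:cheb}, they differ from $U_0,\ldots,U_{2n+1}$ by $O(n^{-2})$. Lemma~\ref{lem:basis} expresses $E$ in this basis with coefficients of absolute value at most $2\|E\|$. Collecting the terms that contain $\widetilde\Psi$ gives $q\Psi_-$, and the other terms give $r$. Hence
\begin{equation}\label{eq:qr}
 \|q\|=O(n^{-26}J^{n+1}),\qquad \|r\|=O(n^{-25}J^{2n+2}).
\end{equation}

\step{Step 4: check the divisibility conditions.}
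Modulo $4$, both $\Psi_+$ and $\Psi_-^2$ equal $x^{2n+2}$, and $2F_0$ vanishes. Thus $E\in4\Z[x]$, and so $q,r\in4\Z[x]$.

The polynomial $r$ is the remainder of $\Psi_++2F_0$ modulo $\Psi_-$. By \eqref{eq:cofactor}, $F_0$ lies in $J^{2\ell}\Z[x]$, and hence so does its remainder. To treat $\Psi_+$, put $g=4p^2$. All roots of $\Psi_\pm$ are multiples of $g$, so
\[
 \Psi_+(x)=g^{2n+2}\widehat\Psi_+(x/g),\qquad
 \Psi_-(x)=g^{n+1}\widehat\Psi_-(x/g)
\]
for monic integer polynomials $\widehat\Psi_\pm$. The remainder of $\Psi_+$ is therefore $g^{2n+2}\widehat r(x/g)$, where $\widehat r\in\Z[x]$ has degree at most $n$. Its coefficients are divisible by $g^{n+2}$. Since $n\geq72\ell$, they are divisible by $p^{144\ell}=J^{2\ell}$. As $J$ is odd, we conclude that $r\in4J^{2\ell}\Z[x]$.

\step{Step 5: construct $Y$ and $R$.}
Apply Proposition~\ref{prop:short}(ii) to $-r/4$, and let $C=(c_{\alpha\beta})$ be the matrix of coefficients. By \eqref{eq:qr}, its entries are $O(n^{-25}J^4)$. Put $Y=Y_0+C+C^T$. Lemma~\ref{lem:squares}(i) and \eqref{eq:models} show that $Y$ is dominant, and its entries are $O(n^2p^{-24}J^4)=O(n^{-22}J^4)$. Moreover, $Y[N,N]=F_0-r/2$. With $R=\Psi_-+q$, we obtain
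\[
 \Psi_-R-2Y[N,N]=\Psi_-^2-2F_0+q\Psi_-+r=\Psi_+.
\]

\step{Step 6: construct $X_a$ and $X_z$.}
Let $\Psi$ be either $\Psi_-$ or $R$. Then $\Psi\equiv x^{n+1}\pmod2$. Thus $\Psi_0-\Psi$ has even coefficients and degree at most $n$, and its norm is $O(n^{-26}J^{n+1})$ by \eqref{eq:minus-error} and \eqref{eq:qr}. Let $c$ be its coefficient of $x^n$. Its coefficient of $U_n$ is then $cJ^n$, so $c=O(n^{-26}J)$.

The polynomial $f=(\Psi_0-\Psi-cQ)/2$ has integer coefficients, degree at most $n-1$, and norm $O(n^{-25}J^{n+1})$. Proposition~\ref{prop:short}(i) represents it by an upper triangular integer matrix $C'$ with entries $O(n^{-25}J^2)$. For $X=X_0+C'+(C')^T$, we have
\[
 \Psi=\Psi_0-cQ-2f=(x-c)Q-X[N].
\]
The two choices of $\Psi$ give $(c_a,X_a)$ and $(c_z,X_z)$. This completes (ii) and (iii).
\end{proof}

\subsection{Assembling the graph}
\begin{proof}[Proof of Theorem~\ref{thm:sp}]
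Take the data of Proposition~\ref{prop:data}. We construct a symmetric integer matrix $M_0$, described as a weighted graph; see Figure~\ref{fig:sp}.

\step{Step 1: join the transfer vertices.}
By Lemma~\ref{lem:squares}(ii), write
\[
 Y=\sum_{\nu=1}^m\xi^\nu(\xi^\nu)^T,\qquad 1\leq m=O(n^4),
\]
where each $\xi^\nu$ has one or two nonzero entries, and these are positive integers of size $O(n^{-11}J^2)$. Put $F_\nu=\sum_{\alpha\in\cI_\ell}\xi^\nu_\alpha N_\alpha$. Then
\begin{equation}\label{eq:load}
 \sum_\nu F_\nu^2=Y[N,N],\qquad
 \sum_{\nu,\alpha}\xi^\nu_\alpha=O(n^{-7}J^2).
\end{equation}

Begin with vertices $a,b$, each with diagonal entry $c_a$, and vertices $z_1,\ldots,z_m$, each with diagonal entry $c_z$. For every $\nu$ and every $\alpha=(i,j)$ with $\xi^\nu_\alpha>0$, write $\xi^\nu_\alpha$ as a sum of at most four positive squares. For each of these squares $w^2$, with $w>0$, add two new copies of $T$. In the first, join $i$ to $a$ and $j$ to $z_\nu$. In the second, join $i$ to $b$ and $j$ to $z_\nu$. Give all four edges weight $w$. We call these copies \textbf{strands}.

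\step{Step 2: add the pendant copies.}
Define diagonal matrices
\[
 L_a=\sum_\nu\sum_{(i,j)\in\cI_\ell}\xi^\nu_{(i,j)}\ee_i\ee_i^T,\qquad
 L_\nu=2\sum_{(i,j)\in\cI_\ell}\xi^\nu_{(i,j)}\ee_j\ee_j^T.
\]
By \eqref{eq:load} and Proposition~\ref{prop:data}(iii), the matrices $X_a-L_a$ and $X_z-L_\nu$ differ entrywise from $X_0$ by $O(n^{-7}J^2)$. They are therefore dominant by \eqref{eq:models} and Lemma~\ref{lem:squares}(i), and their entries are $O(J^2)$.

Use Lemma~\ref{lem:squares}(ii) to write $X_a-L_a$ as a sum of $O(n^2)$ matrices $\eta\eta^T$. For each term, add a new copy of $T$ and join its vertex $i$ to $a$ with weight $\eta_i$ whenever $\eta_i\ne0$. This uses one or two edges, of weight $O(J)$. Do the same at $b$ with $X_a-L_a$, and at each $z_\nu$ with $X_z-L_\nu$. This defines $M_0$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[line width=.55pt,every node/.style={font=\small},
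 v/.style={circle,fill=black,inner sep=0pt,minimum size=4pt},
 t/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6.5pt}]
\foreach \s in {-1,1}{
 \foreach \y in {-1.1,1.1}{
  \foreach \e in {-.3,.3}{
   \draw[line width=2pt,black!55] ({\s*3.5},{\y+\e})--({\s*.9},{\y+\e});}
  \draw ({\s*5},0) to[bend left={-\s*\y*32}] ({\s*3.1},{\y*1.273});
  \draw ({\s*5},0)--({\s*2.9},{\y*.727});
  \draw (0,\y)--({\s*1.5},{\y+.3});
  \draw (0,\y)--({\s*1.3},{\y-.3});}
 \draw[line width=2pt,black!55] ({\s*5.9},-.9)--({\s*5.9},.9);
 \draw ({\s*5.9},.5)--({\s*5},0)--({\s*5.9},-.3);
 \draw[line width=2pt,black!55] (-.9,{\s*2})--(.9,{\s*2});
 \draw (-.4,{\s*2})--(0,{\s*1.1})--(.3,{\s*2});}
\node[t,label=below:$a$] at (-5,0) {};
\node[t,label=below:$b$] at (5,0) {};
\node[v,label=below:$z_1$] at (0,1.1) {};
\node[v,label=above:$z_m$] at (0,-1.1) {};
\node at (0,.1) {$\vdots$};
\end{tikzpicture}
\caption{The shape of $\Gamma(M_0)$. Each thick segment is a copy of the path $T$. The two attachment points of a strand are at distance at least $\ell$ along the path.}
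\label{fig:sp}
\end{figure}

\step{Step 3: compute the two resolvents.}
Eliminate all copies of $T$ from $xI-M_0$ by taking a Schur complement. The copies attached to $a$ contribute
\[
 \frac{L_a[N]+(X_a-L_a)[N]}Q=\frac{X_a[N]}Q,
\]
which is subtracted from $x-c_a$. The calculations at $b$ and $z_\nu$ are the same. By Proposition~\ref{prop:data}(ii), the Schur complement has diagonal entry $\Psi_-/Q$ at $a$ and $b$, and $R/Q$ at each $z_\nu$. Its entry between $z_\nu$ and either of $a,b$ is $-F_\nu/Q$. All other entries vanish. Eliminating the $z_\nu$ as well and using \eqref{eq:load}, we obtain
\begin{equation}\label{eq:resolvents}
\begin{aligned}
 w_-^T(xI-M_0)^{-1}w_-&=\frac Q{\Psi_-},\\
 w_+^T(xI-M_0)^{-1}w_+&=\Bigl(\frac{\Psi_-}Q-\frac{2Y[N,N]}{QR}\Bigr)^{-1}=\frac{QR}{\Psi_+}.
\end{aligned}
\end{equation}
Thus the support of $w_\pm$ for $M_0$ lies in $\Lambda_\pm$.

\step{Step 4: pass to an unweighted graph.}
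Every vertex of $\Gamma(M_0)$ has $O(n^4)$ neighbors, every edge has weight $O(J)$, and every diagonal entry has absolute value at most $J$. Since $\sigma=4p^6J$, the matrix $M=M_0+\sigma I$ is dominant. By \eqref{eq:resolvents} and Lemma~\ref{lem:graph}(ii), the graph $G(M)$ admits PST between $a,b$ at time $\pi/(2p)$.

The graph $\Gamma(M)$ arises from $K_{2,m}$, with parts $\{a,b\}$ and $\{z_1,\ldots,z_m\}$, by repeatedly duplicating edges, subdividing edges, and adding leaves. Hence it is connected and series--parallel, and so is $G(M)$. Every $a$--$b$ path in $\Gamma(M)$ passes through some $z_\nu$ and traverses two strands, so its length exceeds $2\ell$. The transfer distance in $G(M)$ therefore exceeds $4\ell\geq d$.

Finally, we used $O(mn^2)=O(n^6)$ copies of $T$, so $M$ has order $O(n^7)$. The number of edges of $G(M)$ is
\[
 \tr M=O(n^7\sigma)=O(n^{85})=O(d^{85}).\qedhere
\]
\end{proof}

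\section{An explicit planar construction}\label{sec:planar}
We now embed a known weighted chain in a planar graph as an invariant subspace with nonconstant coordinates. Kay \cite{kay} and Coutinho and Guo \cite[Section~2.2]{problems} use such subspaces to compress Cartesian powers. The new ingredient is to obtain the coordinates from partitions of an interval, which keeps the layers small and the graph planar. The notation of Sections~\ref{sec:lattice} and~\ref{sec:sp} is no longer in force.

\subsection{Partitions of an interval}
For a positive integer $D$, define a partition $\cP(D)$ of $[0,1]$ into intervals as follows. Start with $s=0$. While $s<D$, let $x$ be the largest power of two with $2x^2\leq D-s$, taking $x=1$ if $D-s=1$. Add the interval $I=[s/D,(s+x^2)/D]$, put $x_I=x$, and increase $s$ by $x^2$.

The successive values of $x$ do not increase. Hence both endpoints of $I$ are integer multiples of its length $|I|=x_I^2/D$. The choice of $x$ also gives
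\begin{equation}\label{eq:scale}
 x_I^2\leq\max\{1,D(1-t)\}<8x_I^2\qquad(t\in I).
\end{equation}
A value $x$ is used only when $D-s<8x^2$, so each length occurs at most seven times. Thus $\cP(D)$ has $O(1+\log D)$ intervals.

\begin{lemma}\label{lem:transport}
Let $D,D',\alpha,\beta$ be positive integers with $\alpha D'=\beta D$. Let $g$ be a power of two with $g^2\geq8\max\{\alpha,\beta\}$, and let $\lambda$ be a positive integer multiple of $g\sqrt{\alpha\beta}$. Put
\[
 W_{IK}=\lambda\,\frac{|I\cap K|}{\sqrt{|I||K|}}\qquad(I\in\cP(D),\ K\in\cP(D')).
\]
Then:
\begin{enumerate}
\item The entries of $W$ are nonnegative integers.
\item The unit vectors $v=(\sqrt{|I|})_I$ and $v'=(\sqrt{|K|})_K$ satisfy $Wv'=\lambda v$ and $W^Tv=\lambda v'$.
\item Every row sum and column sum of $W$ is at most $28\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we may assume that $\lambda=g\sqrt{\alpha\beta}$ and that $I,K$ overlap. Put $x=x_I$ and $y=x_K$. Applying \eqref{eq:scale} at a common point gives $x^2<8\max\{\alpha,\beta\}y^2\leq g^2y^2$, and likewise $y<gx$. Since $g,x,y$ are powers of two, $gx/y$ and $gy/x$ are integers. The length $|I\cap K|$ is a difference of endpoints, so it belongs to $(x^2/D)\Z+(y^2/D')\Z$. Using $\sqrt{\alpha\beta DD'}=\beta D=\alpha D'$, we obtain
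\[
 W_{IK}=\frac{g\beta D\,|I\cap K|}{xy}\in\beta\,\frac{gx}y\,\Z+\alpha\,\frac{gy}x\,\Z\subseteq\Z.
\]
Part (ii) follows from $\sum_K|I\cap K|=|I|$ and $\sum_I|I\cap K|=|K|$.

For (iii), we have $W_{IK}\leq\lambda\min\{\rho,1/\rho\}$, where $\rho=\sqrt{|K|/|I|}$. For fixed $I$, the values of $\rho$ lie in a geometric progression of ratio two, and each occurs at most seven times. The row sum is therefore at most $7(2+2)\lambda$. Columns are treated in the same way.
\end{proof}

\subsection{The planar graph}
\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Put $N=d/2$ and $c=61N$.

\step{Step 1: choose the weighted chain.}
We use the Hahn chain of Albanese, Christandl, Datta, and Ekert \cite{albanese}, and recall how its spectrum is computed. For $0\leq i\leq N$, put
\[
 b_i=2(N-i)(2c+2i+1),\qquad b_i'=b_{N-i}=2i(2c+2N-2i+1).
\]
On functions on $\{0,\ldots,N\}$, consider the operator
\[
 f(i)\longmapsto4c^2f(i)+b_i\bigl(f(i)-f(i+1)\bigr)+b_i'\bigl(f(i)-f(i-1)\bigr).
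\]
We have $b_i-b_i'=(2c+1)(2N-4i)$, and $b_i+b_i'$ has leading term $-8i^2$. The operator therefore sends $i^k$ to $4(c+k)^2i^k$ plus terms of lower degree. Its eigenvalues are $4(c+k)^2$, $0\leq k\leq N$.

The operator is diagonally similar to the symmetric tridiagonal matrix $H$ with $H_{ii}=4c^2+b_i+b_i'$ and $H_{i-1,i}=\sqrt{q_i}$, where
\[
 q_i=b_{i-1}b_i'=4i(N+1-i)m_i,\qquad m_i=(2c+2i-1)(2c+2N-2i+1).
\]
This matrix commutes with reversal of the indices, so each eigenvector is symmetric or antisymmetric. The $(0,N)$ entry of $(xI-H)^{-1}$ is a positive constant divided by $\det(xI-H)$. Its residues alternate in sign and the one at the largest eigenvalue is positive. Since $c+N$ is even, the eigenvector for $4(c+k)^2$ is symmetric exactly when $c+k$ is even.

\step{Step 2: choose the layers.}
Let $s_i$ be the square-free part of $m_1\cdots m_i$, with $s_0=1$, and put $D_i=\binom Nis_i$. The product $m_1\cdots m_N$ is a square, so $D_0=D_N=1$. All prime factors of $s_i$ are at most $124N$. Chebyshev's bound on the product of the primes gives $\log D_i=O(N)$, so $\cP(D_i)$ has $O(N)$ intervals.

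Write $s_i/s_{i-1}=u_i/u_i'$ in lowest terms. Then $u_iu_i'$ is the square-free part of $m_i$. Put $\alpha_i=iu_i'$ and $\beta_i=(N+1-i)u_i$. We have $\alpha_iD_i=\beta_iD_{i-1}$, the quotient $q_i/(\alpha_i\beta_i)$ is the square of an integer, and $\alpha_i,\beta_i=O(N^3)$. Choose a power of two $g=O(N^{3/2})$ with $g^2\geq8\max_i\{\alpha_i,\beta_i\}$.

Let $M$ be the symmetric block tridiagonal matrix whose $i$th layer of indices is $\cP(D_i)$. Its $i$th diagonal block is $gH_{ii}$ times the identity. Its block between layers $i-1$ and $i$ is the matrix of Lemma~\ref{lem:transport} with $\lambda=g\sqrt{q_i}$. The first and last layers are singletons, which we call $a$ and $b$. Since $\sqrt{q_i}\leq(N+1)(2c+N)\leq246N^2$, every off-diagonal row sum is at most
\[
 56\cdot246\,gN^2<4gc^2.
\]
Thus $M$ is dominant.

\step{Step 3: verify the properties of $G(M)$.}
Draw $I\in\cP(D_i)$ at the point whose coordinates are $i$ and the midpoint of $I$, and draw edges as straight segments. If two edges $IK$ and $I'K'$ crossed, we could assume that $I$ precedes $I'$ and $K'$ precedes $K$. Interior points $t$ of $I\cap K$ and $t'$ of $I'\cap K'$ would then satisfy $t<t'<t$. Hence $\Gamma(M)$ is planar. Every interval overlaps an interval in each neighboring layer, so $\Gamma(M)$ is connected and $a,b$ are at distance $N$ in it.

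Let $v_i$ be the unit vector with entries $\sqrt{|I|}$ on layer $i$. By Lemma~\ref{lem:transport}(ii), the span of $v_0=\ee_a,v_1,\ldots,v_N=\ee_b$ is invariant under $M$, which acts on it as $gH$. Step~1 and Lemma~\ref{lem:graph}, with $\kappa=2\sqrt g$, show that the planar graph $G(M)$ admits PST at distance $2N=d$. The matrix $M$ has order $O(N^2)$ and diagonal entries $O(gN^2)$, so $\tr M=O(N^{11/2})$.
\end{proof}

\section{Lower bounds for sparse graphs}\label{sec:lower}
The first proof uses a commutator estimate in the spirit of Lieb and Robinson \cite{lieb}. The second adapts the use of exponential weights in heat-kernel bounds; see \cite{davies}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textup{(i)} Put $r=|E(G)|-|V(G)|+1$. Repeatedly delete leaves other than $a,b$, and let $H$ be the remaining graph. Then $\sum_v(\deg_H(v)-2)=2r-2$, and only $a,b$ can have degree one in $H$. Since $k\leq3(k-2)$ for $k\geq3$, at most $6r$ edges of $H$ meet a vertex of degree at least three in $H$.

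For $1\leq i\leq d$, consider the edges $uv$ of $H$ with $\dist(a,u)=i-1$ and $\dist(a,v)=i$. Let $B_i=\sum\ee_v\ee_u^T$, summed over these edges, and let $\beta_i>0$ be its operator norm. Suppose $m_i$ of these edges meet a vertex of degree at least three in $H$. The others form a graph of maximum degree at most two, so $\beta_i\leq2+\sqrt{m_i}$. Hence
\[
 \sum_{i=1}^d\beta_i\leq2d+\sqrt{6rd}.
\]

For $v\in V(H)$, let $f(v)$ be the sum of $1/\beta_i$ over $1\leq i\leq\min\{d,\dist(a,v)\}$. Give each deleted vertex the value of the nearest vertex of $H$, and let $F$ be the diagonal matrix with entries $f(v)$. Then
\[
 FA-AF=\sum_{i=1}^d\frac{B_i-B_i^T}{\beta_i}.
\]
Each summand has norm one, and summands whose indices have the same parity act on disjoint vertex sets. The commutator therefore has norm at most two. For $\psi(t)=\exp(-itA)\ee_a$, it follows that the derivative of $\psi(t)^*F\psi(t)$ has absolute value at most two.

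The minimum transfer time in any graph is at most $\pi/\sqrt2$ \cite[Theorem~14]{decorated}. Thus $\sum_i1/\beta_i=f(b)-f(a)\leq\sqrt2\,\pi$. The Cauchy--Schwarz inequality now gives
\[
 \frac{d^2}{\sqrt2\,\pi}\leq2d+\sqrt{6rd},\qquad\text{so}\qquad
 r\geq\frac{d(d-2\sqrt2\,\pi)^2}{12\pi^2}\geq\frac{d(d-9)^2}{120}.
\]

\textup{(ii)} Put $n=|V(G)|$, and write the Laplacian as $L=D-A$, where $D$ is the degree matrix. Laplacian PST forces every eigenvalue in the support of $\ee_a$ to be an integer \cite{liu,size}. The nonzero ones are therefore at least one, and the kernel of $L$ consists of the constant vectors. For $t=\log(2n)$, this gives
\[
 (e^{-tL})_{ba}\geq\frac1n-e^{-t}=\frac1{2n}.
\]
The expansion
\[
 e^{t(zA-D)}=e^{-tn}\sum_{j\geq0}\frac{t^j}{j!}(zA+nI-D)^j
\]
shows that its $(b,a)$ entry is a power series in $z$ with nonnegative coefficients and no term of degree below $d$. Its value at $z=\sqrt2$ is thus at least $2^{d/2}/(2n)$.

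For a real vector $y$, sum the inequality $2\sqrt2\,y_uy_v\leq2y_u^2+y_v^2$ over the oriented edges $u\to v$. We obtain $y^T(\sqrt2A-D)y\leq k\,y^Ty$. Hence every entry of $e^{t(\sqrt2A-D)}$ is at most $e^{kt}=(2n)^k$, and $2^{d/2}\leq(2n)^{k+1}$ follows.

By the Nash-Williams theorem, the edges of a series--parallel graph split into two forests and those of a planar graph into three. Orienting each tree toward a root gives the stated values of $k$.
\end{proof}

We have not determined the optimal exponents in Theorems~\ref{thm:sp} and~\ref{thm:planar}, and both constructions give only even distances. In the Laplacian model, Theorem~\ref{thm:lower} leaves open whether long transfer is possible at any cost.

\begin{question}
Do planar graphs of order $O(d^3)$ admit PST at distance $d$ for arbitrarily large $d$? Is the Laplacian transfer distance bounded on planar graphs?
\end{question}

\appendix
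\section{Eigenvalue supports in unicyclic graphs}\label{app:supports}
Song \cite{song} proved that a transfer vertex of a unicyclic graph other than $C_4$ has support $\{0\}\cup\{\pm q\sqrt2:q\in S\}$, where $S$ is a finite set of positive odd integers with $1\in S$ and $|S|\geq2$. That paper realizes all such sets with $|S|\leq3$ and asks about larger ones. The trees of Csikv\'ari \cite{csikvari}, in the recursive form of \cite{ghorbani}, give the answer.

\begin{proposition}
Every such set $S$ is realized by a unicyclic graph admitting PST.
\end{proposition}
\begin{proof}
Write $S=\{1<q_1<\cdots<q_m\}$. Put $r_1=2$, $r_{2i}=2q_i^2$, and $r_{2i+1}=r_{2i}+1$ for $i\geq1$. Let $T_0$ be a single vertex, and let $T_1=K_{1,2}$ be rooted at its center. For $2\leq k\leq2m$, obtain $T_k$ from $T_{k-2}$ by joining its root to the roots of $r_k-r_{k-1}$ new copies of $T_{k-1}$. The root resolvents $g_k(t)$ satisfy $1/g_k=1/g_{k-2}-(r_k-r_{k-1})g_{k-1}$. Induction gives
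\[
 g_k=t^{(-1)^{k+1}}\frac{\Pi_{k-1}}{\Pi_k},\qquad
 \Pi_k=\prod_{\substack{1\leq i\leq k\\ i\equiv k\ (\mathrm{mod}\ 2)}}(t^2-r_i).
\]
The root of $T_{2m}$ carries $r_2-2\geq16$ copies of $T_1$. Delete two of them. With $\Pi=\Pi_{2m}$ and $K=\Pi_{2m-1}/(t^2-2)$, the remaining tree has root resolvent $g=(t^2-2)K/\bigl(t(\Pi+2K)\bigr)$.

Identify its root with a vertex of a four-cycle, and let $a,b$ be the two cycle neighbors of that vertex. Then $Aw_-=0$, and a Schur complement gives
\[
 w_+^T(tI-A)^{-1}w_+=\frac1{t-2/t-2g}=\frac{t(\Pi+2K)}{(t^2-2)\Pi}.
\]
No factor cancels, since $K$ and $\Pi$ are coprime and $|\Pi/K|\geq r_2-2>2$ at $t^2=2$. The support of $w_+$ is therefore $\{\pm q\sqrt2:q\in S\}$. At time $\pi/\sqrt2$, the walk negates $w_+$ and fixes $w_-$, so it sends $\ee_a$ to $-\ee_b$.
\end{proof}

\begingroup\small
\begin{thebibliography}{99}
\bibitem{albanese} C.~Albanese, M.~Christandl, N.~Datta, and A.~Ekert, Mirror inversion of quantum states in linear registers, \emph{Physical Review Letters} \textbf{93} (2004), 230502.
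\bibitem{babai} L.~Babai, On Lov\'asz' lattice reduction and the nearest lattice point problem, \emph{Combinatorica} \textbf{6} (1986), 1--13.
\bibitem{bose} S.~Bose, Quantum communication through an unmodulated spin chain, \emph{Physical Review Letters} \textbf{91} (2003), 207901.
\bibitem{christandl} M.~Christandl, N.~Datta, T.~C.~Dorlas, A.~Ekert, A.~Kay, and A.~J.~Landahl, Perfect transfer of arbitrary states in quantum spin networks, \emph{Physical Review A} \textbf{71} (2005), 032312.
\bibitem{size} G.~Coutinho, Quantum walks and the size of the graph, \emph{Discrete Mathematics} \textbf{342} (2019), 2765--2769.
\bibitem{problems} G.~Coutinho and K.~Guo, Selected open problems in continuous-time quantum walks, arXiv:2404.02236 (2024).
\bibitem{trees} G.~Coutinho, E.~Juliano, and T.~J.~Spier, No perfect state transfer in trees with more than 3 vertices, \emph{Journal of Combinatorial Theory, Series B} \textbf{168} (2024), 68--85.
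\bibitem{decorated} G.~Coutinho, E.~Juliano, and T.~J.~Spier, The spectrum of symmetric decorated paths, \emph{Linear Algebra and its Applications} \textbf{711} (2025), 17--39.
\bibitem{liu} G.~Coutinho and H.~Liu, No Laplacian perfect state transfer in trees, \emph{SIAM Journal on Discrete Mathematics} \textbf{29} (2015), 2179--2188.
\bibitem{csikvari} P.~Csikv\'ari, Integral trees of arbitrarily large diameters, \emph{Journal of Algebraic Combinatorics} \textbf{32} (2010), 371--377.
\bibitem{davies} E.~B.~Davies, Large deviations for heat kernels on graphs, \emph{Journal of the London Mathematical Society} \textbf{47} (1993), 65--72.
\bibitem{ghorbani} E.~Ghorbani, A.~Mohammadian, and B.~Tayfeh-Rezaie, Integral trees of odd diameters, \emph{Journal of Graph Theory} \textbf{70} (2012), 332--338.
\bibitem{periodic} C.~Godsil, Periodic graphs, \emph{Electronic Journal of Combinatorics} \textbf{18} (2011), P23; arXiv:0806.2074.
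\bibitem{kay} A.~Kay, The perfect state transfer graph limbo, arXiv:1808.00696 (2018).
\bibitem{lieb} E.~H.~Lieb and D.~W.~Robinson, The finite group velocity of quantum spin systems, \emph{Communications in Mathematical Physics} \textbf{28} (1972), 251--257.
\bibitem{osborne} A.~Osborne and A.~A.~Houck, Peak state transfer in trees and the cost of distance, arXiv:2611.21567 (2026).
\bibitem{salez} J.~Salez, Every totally real algebraic integer is a tree eigenvalue, \emph{Journal of Combinatorial Theory, Series B} \textbf{111} (2015), 249--256.
\bibitem{song} X.~Song, Perfect state transfer on unicyclic graphs, arXiv:2610.41572 (2026).
\end{thebibliography}
\endgroup
\end{document}
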